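\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Eh}{\hat{\mathbb E}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ww}{\mathsf w}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}

\begin{document}

\title[Open sets and gaps in scattering]{Open Sets and Gaps in Hyperbolic Scattering for the $n$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of outgoing velocities which can be reached from a given incoming velocity by bi-hyperbolic solutions of the Newtonian $n$-body problem. Duignan, Moeckel, Montgomery and Yu proved that this set has nonempty interior in the energy sphere when the incoming velocity is generic. We prove this for every collision-free incoming velocity, for all masses and in every dimension $d\ge2$. We then show that the set need not be dense: in the planar three-body problem there is an open set of masses for which an open set of pairs of asymptotic velocities, allowed by the conservation laws, is realized by no solution. This gives a negative answer to Montgomery's question whether a scattered beam always has a dense image.
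\end{abstract}

\maketitle

\section{Introduction and Overview}

Consider $n$ point masses in $\R^d$, $d\ge 2$, moving under Newtonian gravity. Write $\E$ for the space of configurations with center of mass at the origin, $\Eh$ for its collision-free part, and $\|\cdot\|$ for the mass norm. In the terminology of Chazy \cite{Chazy}, a solution $q(t)$ is hyperbolic in the past or in the future if $\dot q(t)$ tends to a point of $\Eh$ in that time direction. It is bi-hyperbolic if it is defined for all time, without collisions, and
$$\dot q(-\infty)=A\in\Eh,\qquad \dot q(+\infty)=A'\in\Eh .$$
As in Duignan, Moeckel, Montgomery and Yu \cite{DMMY}, we let $\HS(A)$ be the set of all $A'$ which occur with a given $A$. (They also count orbits at infinity, which add only the point $A$.) By conservation of energy, $\HS(A)$ lies in the sphere $S(A)=\{A':\|A'\|=\|A\|\}$. {\it The scattering problem asks how much of this sphere is filled by $\HS(A)$.}

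For two bodies, Kepler's hyperbolas reach the whole sphere except $\pm A$. For $n\ge3$, the main theorem of \cite{DMMY} says that $\HS(A)$ has nonempty interior for generic $A$. It leaves out all collinear $A$ and, when $d>2$, the zero set of a certain determinant. Its authors suggested that much more might hold, namely that $\HS(A)$ could be the entire collision-free sphere. Whether $\HS(A)$ is dense is the last of Montgomery's four open questions \cite{Mont}. Maderna and Venturelli \cite{MV2} point out that even for three bodies in the plane it was unknown whether any pair of shapes is excluded.

We remove the genericity assumption, and we show that the conclusion cannot in general be strengthened to density. The first result is proved by adding the bodies one at a time, each far from the previous ones. For the second we take one heavy body and two light ones in the plane, and ask the light bodies to arrive with almost equal velocities and to be sent almost straight back. As the light masses tend to zero, any solution doing this converges, after rescaling, to an orbit of a billiard in which two particles follow Kepler orbits and collide elastically. This billiard allows at most three collisions, so its orbits can be examined completely. Solutions which pass very near triple collision need extra care. They cross so many length scales that the weak attraction between the light bodies pushes the triangle toward the equilateral shape. The billiard must therefore be ruled out along a whole curve of asymptotic directions.

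The paper is arranged as follows. Section 2 treats scattering near infinity and proves our first theorem.

\begin{thmA}
Let $n\ge2$, $d\ge2$, and let the positive masses be arbitrary. For every $A\in\Eh$ the set $\HS(A)$ has nonempty interior in $S(A)$, and $A$ lies in the closure of this interior.
\end{thmA}

Section 3 introduces the billiard and bounds its number of collisions. Section 4 finds asymptotic data which no billiard orbit connects. Section 5 returns to the three-body problem, using an estimate near triple collision whose proof is left to the appendix. The outcome is our main result.

\begin{thmB}
Consider the planar three-body problem with masses $m_0,m_1,m_2$. There is $\eps_0>0$ such that, whenever
$$m_1+m_2<\eps_0\,m_0\qquad\text{and}\qquad \Big|\frac{m_1}{m_2}-\frac54\Big|<\eps_0,$$
there is a nonempty open set of $A\in\Eh$ for which $\HS(A)$ is not dense in $S(A)$.
\end{thmB}

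Theorem \ref{th_gap} locates the excluded velocities. We make no claim about density for other masses, for more bodies, or in space.

{\sc Related Work.} Maderna and Venturelli \cite{MV} proved that every point of $\Eh$ is the limit velocity of a hyperbolic motion starting from any prescribed configuration. The results we know of on connecting both ends point toward large images. Moeckel \cite{Moeckel} studies the isosceles three-body problem, where in many cases a given shape scatters to essentially all isosceles shapes. As in the present paper, the behavior near triple collision is decisive there. Yu \cite{Yu} constructs scattering orbits in planar restricted problems. Lie and Yu \cite{LieYu} prove that for planar strong force potentials every pair of collision-free shapes is connected by infinitely many orbits. Theorem B shows that their theorem does not extend to the Newtonian potential.

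The billiard we use goes back to Poincar\'e's second species solutions and was developed by Bolotin and Negrini \cite{BN,Bolotin} as a way to construct orbits. Its version without gravity is a point billiard of the kind studied by F\'ejoz, Knauf and Montgomery \cite{FKM}. We also use Levi-Civita's regularization \cite{LC}, a form of Lambert's theorem (see \cite{Albouy}), and scale-invariant variables in the manner of McGehee \cite{McGehee}.

\section{Scattering near infinity for every incoming velocity}

In this section the center of mass is not fixed, and $S(A)\subset(\R^d)^n$ denotes the sphere of velocities with the same total momentum and kinetic energy as $A$. We use the following consequence of the linearization theorem \cite[Theorem 3.1 and Section 5]{DMMY}. The initial conditions which are hyperbolic as $t\to\pm\infty$ form an open set. On it the limit velocity $A^\pm$ is an analytic submersion, and the convergence $\dot q(t)\to A^\pm$ is locally uniform.

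As in \cite{DMMY}, we integrate the force along an unperturbed motion. Seen from a distant body, a bi-hyperbolic subsystem moves along finitely many rays, which leads to the following map.

\begin{lemma}\label{lm_rays}
Let $u_k\in\R^d$ be finitely many nonzero vectors having at least three different directions, and let $\mu_k>0$. Then
$$\mathcal F(\xi)=\sum_k\mu_k\int_0^\infty\frac{tu_k-\xi}{|tu_k-\xi|^3}\,dt$$
has invertible derivative at some point lying on none of the rays $[0,\infty)u_k$.
\end{lemma}

\begin{proof}
We have $\mathcal F=\nabla\Phi$, where
$$\Phi(\xi)=-\sum_k c_k\log\big(|\xi|-\xi\cdot u_k/|u_k|\big),\qquad c_k=\mu_k/|u_k|.$$
Since there are at least three directions, one of them, say the unit vector $e$, carries a total weight $c$ with $2c\ne\sum c_k$. Write $\xi=se+y$ with $y\perp e$. From $|\xi|-s=|y|^2/(|\xi|+s)$ we get $\Phi=-2c\log|y|+\Phi_0$, where $\Phi_0$ is smooth near $e$ and
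$$\Phi_0(se)=\Big(2c-\sum c_k\Big)\log s+\text{const}.$$
Thus $\partial_s^2\Phi_0(e)\neq0$. The Hessian of $\log|y|$ on $e^\perp$ has eigenvalues $\pm|y|^{-2}$. So at $\xi=e+y$, with $y\ne0$ small, the $y$-block of the Hessian of $\Phi$ is invertible, and its Schur complement is close to $\partial_s^2\Phi_0(e)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We use induction on $n$, the case $n=2$ being Kepler's problem. Let $n\ge3$ and $B=(A_1,\dots,A_{n-1})$. Denote the limit velocities of the subsystem of the first $n-1$ bodies by $B^\pm$.

Apply Sard's theorem to $B^+$ on the manifold $\{B^-=B\}$. By the induction hypothesis there are bi-hyperbolic initial conditions with $B^-=B$, and with $B^+=B'$ arbitrarily near $B$, at which $(B^-,B^+)$ is a submersion into the manifold
$$\mathcal M=\{(B^-,B^+):B^+\in S(B^-)\}.$$
The values $B'$ obtained in this way form an open subset of $S(B)$.

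We may assume that all $B_i'-A_n$ are nonzero and that $A_n-B_1$, $B_1'-A_n$, $B_2'-A_n$ have three different directions. Indeed, their pairwise wedge products are analytic in $B'\in S(B)$, and none vanishes identically, with one exception. The exception is the last pair when $n=3$ and $A_n$ is the center of mass velocity of $B$, and then those two vectors are opposite. Apply Lemma \ref{lm_rays} to the vectors $A_n-B_i$ and $B_i'-A_n$, each with weight $m_i$, and let $\xi_0$ be the resulting point.

Choose a small compact disc $\mathcal Y$ of initial conditions of the subsystem which $(B^-,B^+)$ maps diffeomorphically onto a neighborhood of $(B,B')$ in $\mathcal M$. Start the first $n-1$ bodies at $y\in\mathcal Y$. Start the last body at $L\xi$ with velocity $v$, where $(v,\xi)$ ranges over a small compact neighborhood of $(A_n,\xi_0)$. We claim that the solution is bi-hyperbolic for large $L$ and that, uniformly as $L\to\infty$,
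\begin{equation}\label{eq_far}
(A_i^\pm)_{i<n}\to B^\pm(y),\qquad A_n^\pm\to v,\qquad L(A_n^+-A_n^-)\to\mathcal F(\xi).
\end{equation}
Here $\mathcal F$ is formed with the vectors $v-B_i^-(y)$ and $B_i^+(y)-v$.

To see this, let $\delta>0$ be small. Take $T$ so large that $\dot q_i(T)$ and $q_i(T)/T$ are within $\delta$ of $B_i^+(y)$ for the unperturbed subsystem. On $[0,T]$ the interaction with the last body tends to zero as $L\to\infty$. For $t\ge T$, as long as all velocities remain within $3\delta$ of $(B^+(y),v)$, we have
$$q_i=B_i^+(y)\,t+O(\delta t)\quad(i<n),\qquad q_n=L\xi+vt+O(\delta t).$$
The distances within the subsystem are then at least $ct$, and those to the last body are at least $c(L+t)$. So the velocities change by $O(1/T)$. If $T$ is large, these estimates therefore hold for all $t\geq T$. The same argument applies to negative times. As $\delta$ is arbitrary, this gives the first two limits. The third follows by dominated convergence, after replacing $t$ by $Lt$ in $A_n^+-A_n^-=\int\ddot q_n\,dt$.

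Let $\pi(A^+)$ be the unit vector obtained from $(A_i^+)_{i<n}$ by subtracting the center of mass velocity of these bodies and normalizing. By \eqref{eq_far}, the continuous maps
$$(y,v,\xi)\longmapsto\big(A^-,\ \pi(A^+),\ L(A_n^+-A_n^-)\big)$$
converge uniformly to a map whose derivative at the base point is block triangular and invertible. By stability of the Brouwer degree, their images contain a fixed neighborhood of the image of the base point for all large $L$. Now fix $A^-=A$. Conservation of momentum and energy makes $(\pi(A^+),A_n^+)$ a system of coordinates on $S(A)$ near $(B',A_n)$. Hence $\HS(A)$ contains open subsets of $S(A)$ arbitrarily near $(B',A_n)$, and so arbitrarily near $A$.
\end{proof}

\section{Change of variables and the limiting billiard}

From now on $n=3$ and the plane is $\C$. We write $\cdot$ and $\wedge$ for the real inner product and the determinant on $\C=\R^2$. Multiplying masses, positions and time by one constant preserves Newton's equations and all velocities, so we take $m_0+m_1+m_2=\frac12$. The relative positions $x_k=q_k-q_0$, $k=1,2$, satisfy
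\begin{equation}\label{eq_newton}
\begin{gathered}
\ddot x_1=-\frac{x_1}{2|x_1|^3}+m_2F,\qquad \ddot x_2=-\frac{x_2}{2|x_2|^3}-m_1F,\\
F=\frac{x_1}{|x_1|^3}+\frac{x_2-x_1}{|x_2-x_1|^3}-\frac{x_2}{|x_2|^3}.
\end{gathered}
\end{equation}
We will let $m_1,m_2\to0$ with $m_1/m_2\to5/4$. Gravity survives in the limit or disappears, depending on the size of the solution. A parameter $\kappa\in\{0,1\}$ records which happens.

For $\kappa=1$, a \emph{Kepler path} is a solution of $\ddot x=-x/(2|x|^3)$, continued through $x=0$ by reflection. For $\kappa=0$, it is a uniform straight motion whose direction, but not its speed, may change on passing through $x=0$. Rest at the origin is excluded. We call the constant $|\dot x|^2-\kappa/|x|$ the \emph{energy} of the path.

\begin{definition}
A \emph{billiard orbit} on a time interval is a continuous pair $(x_1,x_2)\neq(0,0)$ with the following properties. The \emph{collisions}, meaning the times at which $x_1=x_2$, are isolated. Between them, $x_1$ and $x_2$ are Kepler paths. At each collision $5\dot x_1+4\dot x_2$ and $|\dot x_1-\dot x_2|$ are preserved, and the latter is nonzero.
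\end{definition}

If $\lambda_1,\lambda_2$ are the two energies, the mean energy $\lambda=(5\lambda_1+4\lambda_2)/9$ is constant along the orbit. We consider only the three cases
\begin{equation}\label{eq_cases}
(\kappa,\lambda)=(0,1),\quad(1,1),\quad(1,0).
\end{equation}

Levi-Civita's variables are $x=z^2$, $dt=2|z|^2ds$ and $w=dz/ds=\bar z\dot x$. A Kepler path of energy $\lambda_k$ satisfies
\begin{equation}\label{eq_LC}
\frac{d^2z}{ds^2}=\lambda_kz,\qquad |w|^2=\kappa+\lambda_k|z|^2 .
\end{equation}
At a collision we use the same square root $z$ for both bodies and put
$$P=5w_1+4w_2,\qquad N=N(z)=\sqrt{\kappa+\lambda|z|^2}>0.$$
Both $P$ and $|w_1-w_2|$ have the same value just before and just after the collision.

In Sections 3 and 4 the positive constants $c,C$ and those implied by $O(\cdot)$ are absolute. The symbol $\asymp$ means equality up to such constants.

\subsection{From One Collision to the Next}
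Call the part of an orbit between two consecutive collisions a \emph{segment}. The next lemma is Lambert's reduction to rectilinear motion, carried out for both bodies at once.

\begin{lemma}\label{lm_segment}
For each segment there are square roots $z,\zeta$ of its initial and final collision points, real numbers $R,\rho,V_k,W_k$, and orthogonal vectors $f,g\in\C$, such that
$$R\ge|\rho|,\quad W_k\ge0,\quad V_k^2=\kappa+\lambda_kR^2,\quad W_k^2=\kappa+\lambda_k\rho^2,\quad |f|^2+|g|^2=1,$$
and such that the initial and final states are
\begin{equation}\label{eq_segment}
\begin{aligned}
z&=Rf+\rho g,& w_1&=-V_1f+W_1g,& w_2&=-V_2f-W_2g,\\
\zeta&=\rho f+Rg,& w_1&=-W_1f+V_1g,& w_2&=W_2f+V_2g .
\end{aligned}
\end{equation}
The sign of $\rho$ is that of $\lambda_2-\lambda_1$. For each $k$, the segment has the same duration as a rectilinear Kepler path $x=\xi^2$ of energy $\lambda_k$, which starts at $\xi=R$ with $d\xi/ds=-V_k$ and ends at $\xi=\rho$ if $k=1$, at $\xi=-\rho$ if $k=2$. The function $\xi$ is monotone when $V_k>0$, and $V_k>0$ holds for a body of largest energy.
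\end{lemma}

\begin{proof}
First let $\kappa=1$. Lift both paths starting from $z$, and let $\zeta$ be the endpoint for body 1. Put
$$u=z-\zeta,\quad v=z+\zeta,\quad R=\tfrac12(|v|+|u|),\quad\rho=\tfrac12(|v|-|u|).$$
The lift of body 2 ends at $\pm\zeta$, and the minus sign exchanges $u$ and $v$.

Write either lift as $\mathsf c(s)p+\mathsf s(s)q$ for $|s|\le s_0$. Here $\mathsf c$ and $\mathsf s$ are the even and odd solutions of the linear equation in \eqref{eq_LC} with $\mathsf c(0)=\mathsf s'(0)=1$. The real solution $\xi=|p|\mathsf c-|q|\mathsf s$ also satisfies \eqref{eq_LC}. It has the same duration $T=2\int\xi^2ds$, since $\mathsf c\mathsf s$ is odd. Moreover $\max|\xi(\pm s_0)|=R$.

One of the bodies has $\lambda_k\ge0$. For that body $\xi'\le-1$, so
\begin{equation}\label{eq_T}
T\le\int_{-R}^R2\xi^2\,d\xi=\tfrac43R^3 .
\end{equation}
If the other has $\lambda_k=-\omega^2<0$, its $\xi$ is a sinusoid of amplitude $1/\omega\ge R$. Half a period takes the time $\pi\omega^{-3}>T$, so $2\omega s_0<\pi$. In all cases, therefore, $\mathsf c(s_0)>0$, $\mathsf s(s_0)>0$ and $\xi'(s_0)\le0$.

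Define $f,g$ by requiring $f+g$ and $f-g$ to be unit vectors along $v$ and $u$, chosen arbitrarily if $v$ or $u$ vanishes. For body 1 we have $v=2\mathsf c(s_0)p$ and $u=-2\mathsf s(s_0)q$. So its lift is
$$\xi(s)f+\xi(-s)g,\qquad \xi(-s_0)=R,\quad\xi(s_0)=\rho .$$
This gives its part of \eqref{eq_segment}, with $V_1=-\xi'(-s_0)$ and $W_1=-\xi'(s_0)$. The same formulas hold for body 2, with $(\rho,g)$ replaced by $(-\rho,-g)$ if it ends at $-\zeta$.

Suppose $\lambda_1\ne\lambda_2$. The rectilinear path of larger energy is monotone and is faster at every $\xi\ne0$. So it must end at $-|\rho|<0$, while the other ends at $|\rho|$. Suppose instead $\lambda_1=\lambda_2$. Then the two rectilinear paths coincide. As the two bodies have different paths, body 2 ends at $-\zeta$ and $\rho=0$. In either case body 2 ends at $-\zeta$, and $\rho$ has the stated sign. Changing the sign of its final $w$, so as to refer it to $\zeta$, completes \eqref{eq_segment}.

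Now let $\kappa=0$. Two paths with the same endpoints and duration coincide if both avoid the origin, or if both pass through it. So exactly one body passes through the origin, and it is the faster one. The computation above applies to the other body, and its $\xi$ stays positive. We let $\zeta$ or $-\zeta$ be the endpoint of its lift, according as it is body 1 or body 2. The faster body has $w=-\sqrt{\lambda_k}\,z$ at the start and $w=\sqrt{\lambda_k}\,\zeta$ at the end, and it covers the distance $|z|^2+|\zeta|^2=R^2+\rho^2$. This agrees with the statement.
\end{proof}

Put
$$\Sigma=5V_1+4V_2,\qquad\Gamma=5W_1-4W_2,\qquad\tau=|\rho|/R,$$
$$V=\sqrt{\kappa+\lambda R^2},\qquad W=\sqrt{\kappa+\lambda\rho^2}.$$
Then $\tau V\le W\le V$, and
\begin{equation}\label{eq_means}
5V_1^2+4V_2^2=9V^2,\quad 5W_1^2+4W_2^2=9W^2,\quad \Sigma^2+20(V_1-V_2)^2=81V^2 .
\end{equation}
From \eqref{eq_segment} we read off
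\begin{equation}\label{eq_P}
\begin{aligned}
P&=-\Sigma f+\Gamma g,& N^2&=V^2|f|^2+W^2|g|^2&&\text{at the start},\\
P&=-\Gamma f+\Sigma g,& N^2&=W^2|f|^2+V^2|g|^2&&\text{at the end},
\end{aligned}
\end{equation}
and, at the start,
\begin{equation}\label{eq_rel}
|w_1-w_2|^2=(V_1-V_2)^2|f|^2+(W_1+W_2)^2|g|^2 .
\end{equation}
Reversing time exchanges $f$ and $g$ and leaves all the scalars unchanged.

\begin{lemma}\label{lm_ineq}
Every segment has the following properties.
\begin{enumerate}
\item[(a)] $W-\Gamma$ has the sign of $\rho$, and $4|W_1-W_2|\le|W-\Gamma|\le5|W_1-W_2|$.
\item[(b)] $\Sigma>0$ and $\Sigma^2>18.06\,V^2$.
\item[(c)] If $V_1,V_2>0$, then $(V_1-V_2)^2\le C\tau V|W-\Gamma|$.
\item[(d)] If $V_1,V_2>0$ and $\lambda=0$, then $\tau^3\le|V_1-V_2|/(V_1+V_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). We have $W-\Gamma=5(W-W_1)+4(W_2-W)$, and $W$ lies between $W_1$ and $W_2$.

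(b). If $V_1,V_2\ge0$, then $\Sigma\ge6V$ by \eqref{eq_means}. Otherwise $\kappa=1$, and one body has $\lambda_k=-\omega^2$, $V_k=-\sin\chi$ and $R=\omega^{-1}\cos\chi$, with $0<\chi<\pi/2$. Its rectilinear path spends a time at least $4R^2\chi/\omega\ge4R^3\tan\chi$ in $\{\xi\ge R\}$. By \eqref{eq_T}, $\tan\chi\le\frac13$, so $V_k^2\le\frac1{10}\le\frac1{10}V^2$. The positive term of $\Sigma$ has square at least $36V^2-20V_k^2\ge34V^2$. Hence $\Sigma\ge(\sqrt{34}-5/\sqrt{10})V$. The square of this constant is $36.5-2\sqrt{85}>18.06$.

(c). We may assume $\rho\ne0$. Let $p_-(\xi)\le p_+(\xi)$ be the two functions $\sqrt{\kappa+\lambda_k\xi^2}$. Equality of the durations reads
\begin{equation}\label{eq_times}
\int_{|\rho|}^R\frac{\xi^2}{p_-}\,d\xi=\int_{-|\rho|}^R\frac{\xi^2}{p_+}\,d\xi .
\end{equation}
Put $D=|V_1^2-V_2^2|$. On $[0,R]$ we have $p_\pm\le\frac32V$, and so $1/p_--1/p_+\ge cD\xi^2/(R^2V^3)$. On $[0,|\rho|]$ we have $p_+\ge W\xi/|\rho|$. Thus \eqref{eq_times} gives
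$$D\le C\tau^3V^3/W$$
for $\tau\le\frac12$. The same bound holds for $\tau>\frac12$, because $D\le\frac94V^2$. By (a), $\tau^2D=|W_1^2-W_2^2|\le W|W-\Gamma|$. Therefore
$$(V_1-V_2)^2\le D^2/V^2\le C\tau V\cdot\tau^2D/W\le C\tau V|W-\Gamma| .$$

(d). If $\lambda=0$, then $p_-\ge\min V_k$ and $p_+\le\max V_k$ on $[-R,R]$. So \eqref{eq_times} gives $(1+\tau^3)\min V_k\le(1-\tau^3)\max V_k$.
\end{proof}

\subsection{Counting Collisions}
Call a collision \emph{hard} if $|P|^2\le9.03\,N^2$. Since $|P|^2+20|w_1-w_2|^2=81N^2$, this means that the relative velocity is large.

\begin{proposition}\label{prop_three}
Two consecutive collisions are never both hard. A collision is hard if it ends a segment and $z\cdot P\le0$ there, or if it starts a segment and $z\cdot P\ge0$ there. Consequently a billiard orbit has at most three collisions. If it has three, then the middle one is hard and the other two are not.
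\end{proposition}

\begin{proof}
By \eqref{eq_P}, the values of $|P|^2$ at the two ends of a segment add up to $\Sigma^2+\Gamma^2>18.06\,V^2$. Those of $N^2$ add up to $V^2+W^2\le2V^2$. This proves the first assertion.

Suppose that $\zeta\cdot P\le0$ at the end of a segment, that is,
$$\Sigma R|g|^2\le\Gamma\rho|f|^2 .$$
If $\rho\le0$, then $\Gamma\ge W$ by Lemma \ref{lm_ineq}(a), and the inequality forces $g=0$ and $\rho f=0$. This contradicts $\zeta\ne0$. So $\rho>0$, $f\neq0$ and $0\le\Gamma<W$. As $\Sigma\le9V$ and $\tau V\le W$, we get $\Sigma^2|g|^2\le9W^2|f|^2$. Hence
$$|P|^2=\Gamma^2|f|^2+\tfrac89\Sigma^2|g|^2+\tfrac19\Sigma^2|g|^2\le9W^2|f|^2+9V^2|g|^2=9N^2 .$$
The start of a segment is handled by time reversal. Thus every collision which lies between two others is hard, and the rest follows.
\end{proof}

\section{Gaps in billiard scattering}

Let $\eta>0$ be small. Given angles $a,b$, put
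\begin{equation}\label{eq_angles}
\alpha_1=-\tfrac49a,\quad\alpha_2=\tfrac59a,\qquad
\alpha_1'=-\tfrac49b-\eta^3,\quad\alpha_2'=\tfrac59b-\eta^3 .
\end{equation}
We say that a billiard orbit on $\R$ \emph{has directions $(a,b)$} if both bodies tend to infinity in both time directions, with $x_k/|x_k|\to e^{2i\alpha_k}$ as $t\to-\infty$ and $x_k/|x_k|\to e^{2i\alpha_k'}$ as $t\to+\infty$.

\begin{theorem}\label{th_billiard}
The following hold for all sufficiently small $\eta>0$.
\begin{enumerate}
\item[(i).] For $\kappa=0$ or $1$, no billiard orbit has directions $(9\eta^3,9\eta)$, initial energies $(1,1)$ and final energies $(1+4\eta,1-5\eta)$.
\item[(ii).] For $\kappa=1$, no billiard orbit has all initial and final energies zero and directions $(a,b)$ satisfying
\begin{equation}\label{eq_range}
0<a\le b\le\pi/6,\qquad b-a\le9\eta\le b .
\end{equation}
\end{enumerate}
\end{theorem}

We first express the asymptotic conditions as conditions at the first and last collisions. Consider a Kepler path of energy $\omega^2$ which leaves $z^2$ and escapes in the direction $e^{2i\alpha}$. Its initial $w$ is one of the two vectors
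\begin{equation}\label{eq_field}
\ww_\pm(z;\omega,\alpha)=e^{i\alpha}\Big(\pm\sqrt{\kappa+\omega^2X_\alpha^2}-i\omega Y_\alpha\Big),\qquad X_\alpha+iY_\alpha=e^{-i\alpha}z .
\end{equation}
For $\kappa=1$, this is because $Y_\alpha$ solves the linear equation in \eqref{eq_LC} and is $o(|X_\alpha|)$, which forces $dY_\alpha/ds=-\omega Y_\alpha$. The energy relation then gives $dX_\alpha/ds$ up to sign. For $\kappa=0$ the two vectors are $\omega e^{2i\alpha}\bar z$ and $-\omega z$, corresponding to the straight ray and to the path through the origin.

So after the last collision each $w_k$ has the form \eqref{eq_field}, and before the first collision each $-w_k$ has this form. We call the future end or the past end of the orbit \emph{soft} if the two bodies have the same sign in \eqref{eq_field} at that end.

\subsection{Positive Energy}
Suppose that an orbit as in (i) exists. Then $\lambda=1$, and the orbit has a collision because the energies change. At any collision write the square root as $X+iY$ and put $H=\sqrt{\kappa+X^2}$, so that $N^2=H^2+Y^2$. Formula \eqref{eq_field} gives
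$$\ww_\pm=\pm H-iY+O\big((|\alpha|+|\omega-1|)N\big).$$
Therefore
\begin{align}
P&=\nu H+9iY+O(\eta^3N)&&\text{at the first collision},\label{eq_in}\\
P&=\nu' H-9iY+O(\eta N)&&\text{at the last collision}.\label{eq_out}
\end{align}
Here $\nu$ and $\nu'$ are $\pm9$ at a soft end and $\pm1$ otherwise. At a soft end, $|w_1-w_2|$ is $O(\eta^3N)$ in the past and $O(\eta N)$ in the future.

\begin{lemma}\label{lm_ends}
If there are two collisions, at least one end is soft. If there are three, both ends are soft.
\end{lemma}

\begin{proof}
By Proposition \ref{prop_three}, it suffices to show that the collision at an end which is not soft is hard. Consider the last collision; the first is symmetric. If $z\cdot P\le0$, it is hard by the same proposition. Otherwise \eqref{eq_out} gives $9Y^2\le H^2+O(\eta N^2)$. Then
$$|P|^2=H^2+81Y^2+O(\eta N^2)\le(9+O(\eta))N^2 .\qedhere$$
\end{proof}

The obstruction appears at second order in $\eta$.

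\begin{lemma}\label{lm_second}
Suppose that $Y=O(\eta N)$ at the last collision. If the future end is soft, then at that collision
$$\im P=-9Y+O(\eta^2N),\qquad |w_1-w_2|\ge c\eta N .$$
If it is not soft, then $|\re P|\ge(1+5\eta^2)H$.
\end{lemma}

\begin{proof}
We have $H\asymp N$. Let $\alpha$ and $\omega^2-1$ be $O(\eta)$. Then $X_\alpha=X+O(\eta^2H)$ and $Y_\alpha=Y-\alpha X+O(\eta^3H)$. Expanding \eqref{eq_field} gives
\begin{align*}
\re\ww_\pm&=\pm\Big(H+\frac{(\omega^2-1)X^2}{2H}-\frac{\alpha^2H}{2}\Big)+\alpha Y+O(\eta^2|X|+\eta^3H),\\
\im\ww_\pm&=-Y+\alpha(X\pm H)+O(\eta^2H).
\end{align*}
For the two bodies, $\omega^2-1$ equals $4\eta$ and $-5\eta$, and $\alpha$ equals $-4\eta-\eta^3$ and $5\eta-\eta^3$. With equal signs we obtain the formula for $\im P$, and
$$w_1-w_2=\pm\frac{9\eta X^2}{2H}-9i\eta(X\pm H)+O(\eta^2H).$$
The real part gives the lower bound when $|X|\ge H/2$, and the imaginary part gives it otherwise. With opposite signs,
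$$|\re P|=H+20\eta X^2/H+10\eta^2H+O(\eta^2|X|+\eta^3H).$$
The error is absorbed because $\eta X^2/H+\eta^2H\ge2\eta^{3/2}|X|$.
\end{proof}

The next lemma carries a soft boundary condition across a segment.

\begin{lemma}\label{lm_soft}
Let $\lambda=1$ and let $\gamma>0$ be small. Suppose that $|w_1-w_2|\le\gamma N$ and $|\im P-9Y|\le\gamma N$ at the start of a segment. Then
$$V_k=V(1+O(\gamma)),\qquad W_k=W(1+O(\gamma)),$$
$$\im f=O(\gamma|f|),\qquad\re g=O(\gamma|g|).$$
Moreover $Y=O(\gamma N)$ at the start, and $P=\pm H+9iY+O(\gamma N)$ at the end.
\end{lemma}

\begin{proof}
Since $W_1+W_2\ge W$, equation \eqref{eq_rel} gives
$$(V_1-V_2)^2|f|^2+(1-\gamma^2)W^2|g|^2\le\gamma^2V^2|f|^2 .$$
Hence
\begin{equation}\label{eq_gsmall}
W|g|\le2\gamma V|f| .
\end{equation}
So $N(z)\asymp V|f|$, $f\ne0$, and $|V_1-V_2|\le\gamma V$. As $\Sigma>0$, the estimate for $V_k$ follows from \eqref{eq_means}. That for $W_k$ follows from $W_k^2-W^2=\tau^2(V_k^2-V^2)$ and $\tau V\le W$.

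Note that $R\le V$ and $|\rho|\le W$. The second hypothesis says that
$$\im(9z-P)=(9R+\Sigma)\im f+(9\rho-\Gamma)\im g$$
is $O(\gamma V|f|)$. So is its last term, by \eqref{eq_gsmall}. Hence $\im f=O(\gamma|f|)$. Orthogonality gives $\re g=O(\gamma|g|)$, and \eqref{eq_gsmall} gives $\im z=O(\gamma N(z))$.

At the end of the segment $N\asymp W|f|+V|g|$, and
$$P=\mp W|f|+9iV\im g+O(\gamma N),\qquad \zeta=\pm\rho|f|+iR\im g+O(\gamma N).$$
Since $V-R=\kappa/(V+R)\le W^2/V$, inequality \eqref{eq_gsmall} gives $(V-R)|g|\le2\gamma W|f|$. So $\im P=9Y+O(\gamma N)$. Finally,
$$H=\sqrt{\kappa+\rho^2|f|^2}+O(\gamma N)=\sqrt{W^2|f|^2+\kappa|g|^2}+O(\gamma N).$$
The last square root exceeds $W|f|$ by at most $W|g|^2/|f|\le2\gamma V|g|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_billiard}(i)]
Consider the following condition at a collision:
\begin{equation}\label{eq_star}
P=\pm H+9iY+O(\eta^3N).
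\end{equation}
If the past end is not soft, it holds at the first collision by \eqref{eq_in}. If the past end is soft and there is a second collision, it holds there by Lemma \ref{lm_soft}. In view of Lemma \ref{lm_ends}, three cases remain.

{\bf Case 1:} \emph{there is only one collision, and the past end is soft.} Comparing \eqref{eq_in} and \eqref{eq_out} shows that $Y=O(\eta N)$ and $\nu'=\nu$. So the future end is soft. The quantity $|w_1-w_2|$ is $O(\eta^3N)$ before the collision, and at least $c\eta N$ after it by Lemma \ref{lm_second}. This is impossible.

{\bf Case 2:} \emph{\eqref{eq_star} holds at the last collision.} Comparing with \eqref{eq_out} shows that $Y=O(\eta N)$ and $\nu'=\pm1$. Then $|\re P|=(1+O(\eta^3))H$ contradicts Lemma \ref{lm_second}.

{\bf Case 3:} \emph{\eqref{eq_star} holds at the next to last collision, and the future end is soft.} Reverse time on the last segment, so that it starts at the last collision and $P$ changes sign. By \eqref{eq_out}, Lemma \ref{lm_soft} applies with $\gamma=O(\eta)$. In particular $Y=O(\eta N)$ at the last collision, so Lemma \ref{lm_second} applies there. Its formula for $\im P$ and the imaginary part of \eqref{eq_star} become
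\begin{align*}
(9R+\Sigma)\im f+(9\rho-\Gamma)\im g&=O(\eta^2V),\\
(9\rho-\Gamma)\im f+(9R+\Sigma)\im g&=O(\eta^3V).
\end{align*}
Since $9R+\Sigma-|9\rho-\Gamma|\ge\Sigma-|\Gamma|\ge7V$, both $\im f$ and $\im g$ are $O(\eta^2)$. With $\re g=O(\eta|g|)$ this gives
$$g=O(\eta^2),\qquad\re g=O(\eta^3),\qquad|\re f|=1+O(\eta^4).$$
At the collision where \eqref{eq_star} holds, we therefore have
$$|\re P|=\Gamma+O(\eta^3V),\qquad |X|=|\rho|+O(\eta^3V),\qquad H=W+O(\eta^3V).$$
The real part of \eqref{eq_star} now gives $W-\Gamma=O(\eta^3V)$. By Lemma \ref{lm_ineq}(c), $V_1-V_2=O(\eta^{3/2}V)$. Thus \eqref{eq_rel} gives $|w_1-w_2|=O(\eta^{3/2}V)$ at the last collision, where $N\asymp V$. This contradicts Lemma \ref{lm_second}.
\end{proof}

\subsection{Zero Energy}
Suppose that an orbit as in (ii) exists. Now $N=V=W=1$. Put $e_k=e^{i\alpha_k}$ and $e_k'=e^{i\alpha_k'}$. Let $P_-$ be the value of $-P$ at the first collision, and $P_+$ the value of $P$ at the last. By \eqref{eq_field},
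$$P_-=\pm5e_1\pm4e_2,\qquad P_+=\pm5e_1'\pm4e_2',$$
with independent signs. At an end which is not soft, $|P|^2\le41-40\cos(\pi/6)<9$, so the collision is hard. Hence the conclusion of Lemma \ref{lm_ends} holds here too. At a soft end, $|w_1-w_2|^2\le2-2\cos(\pi/6)=2-\sqrt3$.

\begin{lemma}\label{lm_zero}
Let $\lambda=0$, and suppose that $|w_1-w_2|^2\le2-\sqrt3$ at the start of a segment. Then
$$V_1,V_2>0,\qquad|f|^2>0.7,\qquad\Sigma>8.697,\qquad0.06\le\Gamma<7 .$$
\end{lemma}

\begin{proof}
By \eqref{eq_rel}, $|w_1-w_2|^2$ is a weighted mean of $(V_1-V_2)^2$ and $(W_1+W_2)^2\ge1$. So both $|g|^2$ and $(V_1-V_2)^2$ are at most $2-\sqrt3<0.518^2$. Then \eqref{eq_means} gives $\Sigma>8.697$, and hence $V_1,V_2>0$. Also $\Gamma\le5W_1\le\sqrt{45}$.

If $\rho\le0$, then $\Gamma\ge1$. Let $\rho>0$, so that $V_2>V_1$. We have $V_1=\frac19(\Sigma-4(V_2-V_1))>0.736$. Hence $V_2^2<1.573$ and $V_2<1.255$. Lemma \ref{lm_ineq}(d) gives $\tau^3\le0.519/1.991<0.64^3$. Therefore $W_2^2=1+\tau^2(V_2^2-1)<1.235$, and
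$$\Gamma=\frac{45-36W_2^2}{5W_1+4W_2}\ge\frac{45-44.46}{9}=0.06 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_billiard}(ii)]
Put $\beta=(a+b)/2$, $\delta=\eta^3+b-a$ and $\delta_k=\alpha_k'-\alpha_k$. By \eqref{eq_angles} and \eqref{eq_range},
\begin{equation}\label{eq_deltas}
\begin{gathered}
\beta\ge4\eta,\qquad|\delta_k|\le\delta\le10\eta,\qquad\delta_1<0,\\
5\delta_1+4\delta_2=-9\eta^3,\qquad 4\delta_2-5\delta_1=\eta^3+\tfrac{40}9(b-a)\ge\delta .
\end{gathered}
\end{equation}

{\bf No collision.} A Kepler path of zero energy has the same limiting direction at both ends. This contradicts $-10\eta\le\delta_1<0$.

{\bf One collision.} Here $P_-+P_+=0$, so $5|e_1'\pm e_1|=4|e_2'\pm e_2|$ for some choice of signs. The left side is near $0$ or $10$, and the right side is near $0$ or $8$. So both are near $0$, and the equation reads $5(e_1'-e_1)=\pm4(e_2'-e_2)$, with nonzero left side. But $e_k'-e_k$ is perpendicular to $e^{i(\alpha_k+\alpha_k')/2}$, and these two unit vectors make the angle $\beta\in(0,\pi/6]$. This is impossible.

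{\bf Two collisions.} One end is soft, so Lemma \ref{lm_zero} applies to the segment or to its time reversal. By \eqref{eq_P} and $|f\pm g|=1$,
$$|P_--P_+|=\Sigma+\Gamma>\Sigma-\Gamma=|P_-+P_+|>1 .$$
Since $e_k'=e_k+O(\eta)$, only one pattern of signs is compatible with this. Up to an overall sign it is
$$P_-=5e_1\pm4e_2,\qquad P_+=-5e_1'\pm4e_2',$$
with the same sign $\pm$ in both places. Indeed, each of the other patterns makes one of the two norms $O(\eta)$, or makes them close to $8$ and $10$ in the wrong order.

Write $s_k=\sin(\delta_k/2)$ and $c_k=\cos(\delta_k/2)$. Computing the two norms gives
\begin{align*}
\tfrac14(\Sigma+\Gamma)^2&=25+(16s_2^2-25s_1^2)\pm40c_1s_2\sin\beta,\\
\tfrac14(\Sigma-\Gamma)^2&=16-(16s_2^2-25s_1^2)\mp40s_1c_2\sin\beta .
\end{align*}
By \eqref{eq_deltas}, $16s_2^2-25s_1^2=O(\eta^3\delta)$. Taking square roots,
\begin{align*}
\tfrac12(\Sigma+\Gamma)&=5\pm2\delta_2\sin\beta+O(\eta\beta\delta),\\
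\tfrac12(\Sigma-\Gamma)&=4\mp\tfrac52\delta_1\sin\beta+O(\eta\beta\delta).
\end{align*}
Adding and subtracting, and using \eqref{eq_deltas} again, we get $|9-\Sigma|\asymp\beta\delta$ and $|1-\Gamma|\le C\beta\delta$.

On the other hand, $9-\Sigma\asymp(V_1-V_2)^2$ by \eqref{eq_means}. So Lemma \ref{lm_ineq}(d) gives $\tau=O(\eta^{1/6})$, and Lemma \ref{lm_ineq}(c) then gives $\beta\delta\le C\eta^{1/6}\beta\delta$. This is false for small $\eta$.

{\bf Three collisions.} Both ends are soft. Let $\zeta$ and $P$ belong to the middle collision. Use unprimed letters for the first segment, and primed letters for the time reversal of the second. Both end at $\zeta$, with momenta $P$ and $-P$ respectively, and Lemma \ref{lm_zero} applies to both.

Solve $P_-=\Sigma f-\Gamma g$ and $P=-\Gamma f+\Sigma g$ for $f$ and $g$. This gives
$$\zeta=\mu P_-+\chi P,\qquad\mu=\frac{\rho\Sigma+R\Gamma}{\Sigma^2-\Gamma^2},\quad\chi=\frac{R\Sigma+\rho\Gamma}{\Sigma^2-\Gamma^2},$$
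where $\chi>0$ and $|\mu|\le\chi$. Similarly $\zeta=\mu'P_+-\chi'P$. Thus $(\chi+\chi')P=\mu'P_+-\mu P_-$, and so
$$|P\wedge P_\pm|\le|P_-\wedge P_+| .$$
Let $K(a)=5e^{-4ia/9}+4e^{5ia/9}$. Then $P_-=\pm K(a)$, $P_+=\pm e^{-i\eta^3}K(b)$, and $|dK/da|\le\frac{20}9a$. By \eqref{eq_range}, $P_-\wedge P_+=O(\eta b)$. Since $|P\wedge P_-|=(\Sigma^2-\Gamma^2)|f||g|$, and likewise for $P_+$, we conclude that
$$g,\ g'=O(\eta b).$$

At the last collision $|w_1-w_2|=2\sin(b/2)$, so \eqref{eq_rel} gives $|V_1'-V_2'|\ge cb$. By Lemma \ref{lm_ineq}(c), $|1-\Gamma'|\ge cb^2$. Next,
$$|P|^2=\Gamma^2+O(|g|^2)=\Gamma'^2+O(|g'|^2).$$
As $\Gamma,\Gamma'\ge0.06$, this gives $\Gamma-\Gamma'=O(\eta^2b^2)$. Hence $1-\Gamma$ and $1-\Gamma'$ have the same sign, and both have size at least $cb^2$. By Lemma \ref{lm_ineq}(a), $\rho$ and $\rho'$ have the same sign. The same lemma gives $|1-\Gamma|\le5|W_1^2-W_2^2|\le C\tau^2$, so $\tau\ge cb$, and likewise $\tau'\ge cb$. Consequently the first term dominates in each of the expressions
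$$\zeta\cdot P=-\Gamma\rho|f|^2+\Sigma R|g|^2,\qquad-\zeta\cdot P=-\Gamma'\rho'|f'|^2+\Sigma'R'|g'|^2 .$$
They are therefore nonzero and of the same sign, which is absurd.
\end{proof}

\section{Hyperbolic scattering with two small masses}

Fix $\eta\in(0,\pi/54)$ so small that Theorem \ref{th_billiard} holds. Constants may now depend on $\eta$. Identify $\E$ with $\C^2$ by means of $x=(x_1,x_2)$, and put
\begin{align*}
B^-&=-\big(e^{-8i\eta^3},\ e^{10i\eta^3}\big),\\
B^+&=e^{-2i\eta^3}\big(\sqrt{1+4\eta}\;e^{-8i\eta},\ \sqrt{1-5\eta}\;e^{10i\eta}\big).
\end{align*}
These are the limit velocities described in Theorem \ref{th_billiard}(i).

\begin{theorem}\label{th_gap}
There are $\eps_0>0$ and open neighborhoods $\mathcal U^\pm$ of $B^\pm$ in $\C^2$ with the following property. If $m_1+m_2<\eps_0m_0$ and $|m_1/m_2-5/4|<\eps_0$, then no bi-hyperbolic solution of the planar three-body problem has $\dot x(-\infty)\in\mathcal U^-$ and $\dot x(+\infty)\in\mathcal U^+$.
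\end{theorem}

\begin{proof}[Proof of Theorem B]
In these coordinates
\begin{equation}\label{eq_norm}
\|x\|^2=m_1|x_1|^2+m_2|x_2|^2-2|m_1x_1+m_2x_2|^2 .
\end{equation}
Since $5|B_1^\pm|^2+4|B_2^\pm|^2=9$, the ratio $\|B^-\|/\|B^+\|$ tends to $1$ as $\eps_0\to0$. After decreasing $\eps_0$, the point $(\|A\|/\|B^+\|)B^+$ of $S(A)$ lies in $\mathcal U^+$ for all $A$ near $B^-$. For such $A$, the set $\HS(A)$ misses the nonempty open subset $\mathcal U^+\cap S(A)$ of the sphere.
\end{proof}

We prove Theorem \ref{th_gap} by contradiction. For the rest of the paper, $x^j:\R\to\C^2$ denotes a sequence of collision-free solutions whose masses satisfy
$$\eps_j=m_1^j+m_2^j\to0,\qquad m_1^j/m_2^j\to5/4 .$$
We pass to subsequences without changing the notation.

\subsection{Convergence to the Billiard}

\begin{lemma}\label{lm_limit}
Suppose that $x^j$ solves \eqref{eq_newton} with the right sides multiplied by $\kappa_j>0$, where $\kappa_j\to\kappa$. Suppose that the states at $t=0$ converge to a state with $x_1,x_2,x_1-x_2\ne0$ and with $(\kappa,\lambda)$ as in \eqref{eq_cases}. If the two Kepler paths through this state are never at the origin simultaneously, then a subsequence converges, locally uniformly on $\R$, to a billiard orbit through this state.
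\end{lemma}

\begin{proof}
We treat positive times; negative times are symmetric. The solutions converge in $C^1$ to the Kepler paths until the first time $t_*$ at which one of $x_1$, $x_2$, $x_1-x_2$ vanishes in the limit. Exactly one pair of the three bodies meets at that time. Let $y$ be the relative position of this pair, and $Q$ the position of the third body relative to their center of mass. Near the meeting,
$$\ddot y=-k_j\frac{y}{|y|^3}+O(m|y|),\qquad\ddot Q=O(1),$$
where $k_j$ is $\kappa_j$ times the mass of the pair and $m$ is the third mass.

Suppose that $\kappa=1$ and the pair contains the heavy body. Then $k_j\to\frac12$ and $m\to0$. In Levi-Civita variables for $y$, the equations are smooth across $y=0$ and depend smoothly on the masses \cite{LC}. So the convergence continues past $t_*$, to the reflected Kepler path.

In all other cases $k_j\to0$. The limiting relative speed $v$ of the pair at $t_*$ is nonzero, since otherwise the two bodies would coincide just before $t_*$. Put $e=|\dot y|^2-2k_j/|y|$. Then
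$$\dot e=O\Big(\sqrt{e|y|^2+2k_j|y|}\Big),\qquad\frac{d^2}{dt^2}|y|^2=2e+\frac{2k_j}{|y|}+O(|y|^2),$$
and $|\dot y|^2\le e+2$ wherever $|y|\ge k_j$. Fix a small $h>0$. A continuity argument starting at $t_*-h$ shows that $y=O(h)$ and $e=v^2+O(h)$ on $[t_*-h,t_*+h]$ for large $j$. On this interval $|y|^2$ is therefore uniformly convex, and $|y(t)-y(t')|\le C|t-t'|+2k_j$. The functions $e$, $Q$, $\dot Q$ are uniformly Lipschitz there.

Take a uniformly convergent subsequence. By convexity, the limit of $y$ vanishes only at $t_*$. Away from $t_*$ the convergence is thus in $C^1$, to Kepler paths. Continuity of the limits of $e$ and $\dot Q$ at $t_*$ is the collision law if the pair consists of the light bodies. Otherwise it is the rule for passing through the origin when $\kappa=0$.

To repeat the argument we must know that the two Kepler paths issuing from a collision do not reach the origin simultaneously. If they did, both would lie on the ray through the collision point. A body of largest energy has nonnegative energy, so it reaches the origin at most once, and only by falling straight in. The other body is nowhere faster and has a different initial velocity, so it has not arrived by then.

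By Proposition \ref{prop_three} there are at most three collisions. A Kepler path meets the origin only finitely often in bounded time. So the construction extends over all of $\R$.
\end{proof}

\subsection{Passing Near Triple Collision}
The torque between two light bodies at equal distances from the heavy one, separated by an angle $\theta$, is given by the classical co-orbital function
$$G(\theta)=\frac{\cos(\theta/2)}{4\sin^2(\theta/2)}-\sin\theta .$$
It satisfies $G'<0$ on $(0,\pi/2]$ and $G(\pi/3)=0$. For $0<\theta^0<\pi/3$, let $\Theta(s,\theta^0)$ be the solution of
$$d\Theta/ds=2G(\Theta),\qquad\Theta(0,\theta^0)=\theta^0 .$$
It increases to $\Theta(\infty,\theta^0)=\pi/3$. Two such solutions keep their order, and the distance between them does not increase.

\begin{proposition}\label{prop_drift}
Suppose that the solutions $x^j$ of \eqref{eq_newton} converge, in $C^1$ on compact subsets of $t>0$, to two radial Kepler paths of positive energy which leave the origin together at $t=0$. Suppose that their polar angles satisfy $0<\theta^0=\theta_2^0-\theta_1^0<\pi/3$. Then, along a subsequence, there are times $t_j$ and lengths $\ell_j\to0$ with the following properties.

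The rescaled solutions $\ell_j^{-1}x^j(t_j+\ell_j^{3/2}t)$ converge, in $C^1$ on compact subsets of $t\ge0$, to two Kepler paths of zero energy. These paths avoid the origin and each other for $t\ge0$. When continued to $t<0$, they are never at the origin simultaneously. The limit $s=\lim\eps_j\log(1/\ell_j)\in[0,\infty]$ exists, and the final polar angles of the two paths satisfy
$$5\theta_1+4\theta_2=5\theta_1^0+4\theta_2^0,\qquad\theta_2-\theta_1=\Theta(s,\theta^0).$$
\end{proposition}

The proof is in the appendix.

\subsection{Proof of Theorem \ref{th_gap}}
If the theorem fails, there is a sequence of bi-hyperbolic solutions $x^j$, with masses as above, such that $\dot x^j(\pm\infty)\to B^\pm$.

{\bf Step 1.} [Coming in from $t=+\infty$.] Using the Euclidean norm on $\C^2$, let
$$\mathcal K=\big\{x:\ |x|\ge K,\ \big|x/|x|-B^+/|B^+|\big|\le\vartheta\big\}.$$
Choose $\vartheta<\frac12$ so small that $x_1,x_2,x_1-x_2\ne0$ on $\mathcal K$. Then $|\ddot x^j|\le C/|x^j|^2$ in $\mathcal K$, with $C$ independent of $j$ and $K$. Consider the maximal final time interval which $x^j$ spends in $\mathcal K$. If $K$ and $j$ are large, then on this interval
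\begin{equation}\label{eq_outer}
\frac{d}{dt}|x^j|\ge\frac12|B^+|,\qquad|\dot x^j-\dot x^j(+\infty)|\le\frac{C}{|x^j|}.
\end{equation}
Indeed, the first inequality holds near $t=+\infty$. As long as it holds, integration gives the second, and the second gives the first with strict inequality. So the interval has a finite initial time $t_j$, at which $x^j$ lies on the boundary of $\mathcal K$. There are three possibilities.

(a) \emph{$|x^j(t_j)|\to\infty$.} Put $\ell_j=|x^j(t_j)|$ and consider $\ell_j^{-1}x^j(t_j+\ell_jt)$. This solves \eqref{eq_newton} with the factor $\kappa_j=1/\ell_j\to0$. By \eqref{eq_outer}, its initial state converges to $(x,B^+)$, where $|x|=1$ and $\big|x-B^+/|B^+|\big|=\vartheta$. The line $x+tB^+$ misses the origin of $\C^2$. Lemma \ref{lm_limit} gives a limiting billiard orbit with $(\kappa,\lambda)=(0,1)$ and final velocity $B^+$.

(b) \emph{The states at $t_j$ converge, and the two Kepler paths through the limit state are never at the origin simultaneously.} Put $\ell_j=1$. Lemma \ref{lm_limit} gives a limiting billiard orbit with $(\kappa,\lambda)=(1,1)$. Its final velocity is $B^+$, by \eqref{eq_outer}.

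(c) \emph{The states at $t_j$ converge, and the two Kepler paths are at the origin simultaneously.} Then both paths are radial, in the directions of $B_1^+$ and $B_2^+$. After a shift of time, Proposition \ref{prop_drift} applies with $\theta^0=18\eta$. It provides new times $t_j$ and lengths $\ell_j\to0$. Lemma \ref{lm_limit} then gives a limiting billiard orbit with $(\kappa,\lambda)=(1,0)$. Its final energies are zero, and its final directions are $e^{2i\alpha_k'}$, as in \eqref{eq_angles}, with $2b=\Theta(s,18\eta)$.

{\bf Step 2.} [Matching the two ends.] Apply Step 1 to the time-reversed solutions as well, with $-B^-$ in place of $B^+$. We obtain lengths $\ell_j^-$, times $t_j^-$, and a second limiting billiard orbit, whose past is known. We claim that it is the same orbit as the first, up to a time shift and a dilation.

Along either limiting orbit the function $5|x_1|^2+4|x_2|^2$ is positive. It tends to infinity in both time directions, since before the first collision and after the last one a body of largest energy escapes. By \eqref{eq_norm}, this function is the locally uniform limit, in rescaled time, of $9\|x^j\|^2/(\eps_j\ell_j^2)$, or of the same expression with $\ell_j^-$. By the Lagrange--Jacobi identity, $\|x^j\|^2$ is strictly convex in $t$.

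It follows that $\|x^j\|^2$ attains its minimum at a bounded rescaled time in both rescalings. Moreover this minimum is comparable both to $\eps_j\ell_j^2$ and to $\eps_j(\ell_j^-)^2$. So we may assume that $\ell_j/\ell_j^-$ has a finite positive limit. The same possibility (a), (b) or (c) therefore occurs at both ends, and the claim follows.

{\bf Step 3.} [The contradiction.] In case (a) the dilation preserves velocities, and in case (b) it is the identity. We obtain a billiard orbit with limit velocities $B^-$ and $B^+$, contrary to Theorem \ref{th_billiard}(i).

In case (c) the dilation preserves directions and zero energies. The number $s$ is the same at both ends, because $\eps_j\log(\ell_j/\ell_j^-)\to0$. So we obtain an orbit with zero initial and final energies and with directions
$$a=\tfrac12\Theta(s,18\eta^3),\qquad b=\tfrac12\Theta(s,18\eta).$$
By the properties of $\Theta$ these satisfy \eqref{eq_range}, contrary to Theorem \ref{th_billiard}(ii). \qed

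\medskip

{\sc What Remains Open.} Our count of the billiard orbits uses the plane, through the two signs in \eqref{eq_field}. It also uses the mass ratio, through Lemmas \ref{lm_ineq}(b) and \ref{lm_zero}. The argument is by compactness and gives no value for $\eps_0$.

\begin{problem}
Can $\HS(A)$ fail to be dense in the spatial three-body problem? In particular, does some nonplanar solution connect velocities near $B^-$ and $B^+$?
\end{problem}

\begin{problem}
For $n\ge3$, determine the masses, if any, for which $\HS(A)$ is dense for every $A$. Do three equal masses have this property?
\end{problem}

\appendix

\section{Drift toward the equilateral triangle}

Here we prove Proposition \ref{prop_drift}. There is no bound, in terms of $\eps_j$, on the number of length scales which the solution crosses. The error terms must therefore be summable over all scales. They are summable because the force $F$ in \eqref{eq_newton} vanishes on equilateral triangles. We drop the index $j$ where possible.

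\begin{proof}[Proof of Proposition \ref{prop_drift}]
{\bf Step 1.} [Scale-invariant variables.] Write $x_k=r_ke^{i\theta_k}$ and $\theta=\theta_2-\theta_1$, and put
$$L_k=r_k^{3/2}\dot\theta_k,\qquad E_k=r_k|\dot x_k|^2-1,\qquad y=\log(r_2/r_1),$$
$$Z=|L_1|+|L_2|+|E_1|+|E_2|+|y|,\qquad D=|\theta-\pi/3| .$$
Then $r_k\dot r_k^2=1+E_k-L_k^2$. For a small $\delta>0$ consider the region
$$\mathcal R=\{\dot r_1,\dot r_2>0,\ \ Z\le\delta,\ \ \theta^0/2\le\theta\le2\pi/5\}.$$
The constants below depend on $\theta^0$, but not on $\delta$ or $j$. In $\mathcal R$ we use $\sigma=-\log r_1$ as the independent variable, and denote $d/d\sigma$ by a prime. Thus $\sigma$ increases as we go backward in time.

On the limiting radial motion $Z\to0$ as $\sigma\to\infty$. Choose $\sigma_0$ so that $Z<\delta$ on that motion for $\sigma\ge\sigma_0$. Follow $x^j$ backward from the nearby point where $\sigma=\sigma_0$, until it first reaches the boundary of $\mathcal R$, at $\sigma=\sigma_1$. This happens after a finite time, because $\dot r_1\ge\frac12r_1^{-1/2}$ in $\mathcal R$ and $x^j$ has no collision. By the assumed convergence, $\sigma_1\to\infty$ as $j\to\infty$.

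In $\mathcal R$ we have
$$\frac{dt}{d\sigma}=-r_1^{3/2}(1+O(Z)),\qquad r_1^2|F|=O(D+Z),\qquad r_1\,x_k\wedge F=G(\theta)+O(Z).$$
Write $\mathcal E$ for any term which is $O(Z^2+\eps Z)$. Then \eqref{eq_newton} becomes
\begin{equation}\label{eq_scaled}
\begin{aligned}
L_1'&=\tfrac12L_1-m_2G(\theta)+\mathcal E,& L_2'&=\tfrac12L_2+m_1G(\theta)+\mathcal E,\\
E_k'&=-E_k+O(\eps D)+\mathcal E,& y'&=\tfrac32y+\tfrac12(E_1-E_2)+\mathcal E,
\end{aligned}
\end{equation}
together with $\theta_k'=-L_k+\mathcal E$. The corrected angles $\psi_k=\theta_k+2L_k$ and their difference $\psi=\psi_2-\psi_1$ satisfy
\begin{equation}\label{eq_psi}
\psi'=2\eps G(\psi)+\mathcal E,\qquad\Big(\frac{m_1\psi_1+m_2\psi_2}{\eps}\Big)'=\mathcal E .
\end{equation}

{\bf Step 2.} [Summing the errors.] If $y$ is replaced by $y+\frac15(E_1-E_2)$, the linear part of \eqref{eq_scaled} becomes diagonal, with entries $\frac12,\frac12,-1,-1,\frac32$. Integrate the decaying components from $\sigma_0$ and the growing ones from $\sigma_1$. As $G(\theta)=O(D)$, this gives
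\begin{equation}\label{eq_Z}
\begin{aligned}
Z(\sigma)\le{}&C\delta\big(e^{-(\sigma-\sigma_0)/2}+e^{-(\sigma_1-\sigma)/2}\big)\\
&+C\int_{\sigma_0}^{\sigma_1}e^{-|\sigma-u|/2}\big((\delta+\eps)Z(u)+\eps D(u)\big)\,du .
\end{aligned}
\end{equation}
Let $\varphi(\sigma)=e^{-(\sigma-\sigma_0)/4}+e^{-(\sigma_1-\sigma)/4}+\eps$. The convolution in \eqref{eq_Z} takes $\varphi$ to at most $C\varphi$. Hence
$$\max(Z/\varphi)\le C+C(\delta+\eps)\max(Z/\varphi),$$
and so $Z\le C\varphi$ when $\delta$ and $\eps$ are small.

Integrating \eqref{eq_Z} over $[\sigma_0,\sigma_1]$ gives, in the same way,
$$\int Z\le C\delta+C\eps\int D .$$
By \eqref{eq_psi} we have $|\psi-\pi/3|'\le-c\eps|\psi-\pi/3|+C(\delta+\eps)Z$ almost everywhere. Since $D\le|\psi-\pi/3|+2Z$, this yields
$$\eps\int D\le C+C(\delta+\eps)\int Z .$$
For small $\delta$ and $\eps$ the last two inequalities give $\int Z\le C$. Therefore, for each fixed $p>0$,
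\begin{equation}\label{eq_errors}
\int_{\sigma_0}^{\sigma_1}|\mathcal E|\,d\sigma\le C(\delta+\eps),\qquad
\int_{\sigma_0+p}^{\sigma_1-p}|\mathcal E|\,d\sigma\le C(e^{-p/4}+\eps).
\end{equation}

Since $G$ is decreasing, the distance from $\psi$ to a solution of $\Theta'=2\eps G(\Theta)$ grows by at most $\int|\mathcal E|$. By the first bound in \eqref{eq_errors}, $\theta$ stays within $C\delta+o(1)$ of the interval $[\theta^0,\pi/3]$. Fix $\delta$ so small that this keeps $\theta$ strictly between $\theta^0/2$ and $2\pi/5$. Then $Z(\sigma_1)=\delta$ for large $j$.

{\bf Step 3.} [The limit.] Let $t_j$ be the time at which $\sigma=\sigma_1$, and put $\ell_j=e^{-\sigma_1}$. The rescaling in the statement preserves \eqref{eq_newton} and the variables $L_k,E_k,y,\theta_k$. Pass to a subsequence along which the rescaled states at $t=0$ converge, and along which $\eps_j\sigma_1\to s\in[0,\infty]$.

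Since $\sigma_1-\sigma_0\to\infty$, the limit is a pair of Kepler paths which stays in $\mathcal R$ for all $t\ge0$, with $r_k\to\infty$. Along them $E_k=\lambda_kr_k$ is bounded, so both energies vanish. Hence $|L_1|+|L_2|+|y|=\delta$ at $t=0$. Two paths of zero energy which leave the origin together have $L_1=L_2=y=0$. So the limiting paths are never at the origin simultaneously.

It remains to find their final directions. For fixed $p$ we have $\psi_k(\sigma_0+p)\to\theta_k^0$ as $j\to\infty$. By \eqref{eq_psi} and the second bound in \eqref{eq_errors}, the limits of $\psi_k(\sigma_1-p)$ satisfy
$$5\psi_1+4\psi_2=5\theta_1^0+4\theta_2^0+O(e^{-p/4}),\qquad\psi_2-\psi_1=\Theta(s,\theta^0)+O(e^{-p/4}).$$
These limits are the values of $\theta_k+2L_k$ on the limiting paths at the moment when $r_1=e^p$. Along those paths $L_k\to0$, by conservation of angular momentum. Letting $p\to\infty$ completes the proof.
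\end{proof}

\end{document}
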